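\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\dK}{d_{\rm Kol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
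\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title{Exact rates and a spectral criterion in the central limit theorem for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spatial averages of the parabolic Anderson model on $\R^d$ driven by a Gaussian noise that is white or colored in time and has an arbitrary spatial spectral measure $\mu$. We assume only that the equation can be solved at every noise intensity, so the spatial covariance may change sign or be a distribution. We find the exact order of the total variation distance to the normal law in terms of $\mu$, and a necessary and sufficient condition on $\mu$ for the central limit theorem. Whenever this condition holds, the distance is asymptotic to an explicit constant times the skewness. The three bounds of Nualart, Xia and Zheng (2022) are special cases. Oscillating covariances and fractional sheets give other exponents, and for the former the central limit theorem can fail.
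\end{abstract}

\tableofcontents

\section{Introduction}

Spatial averages of stochastic heat equations have been studied intensively since the work of Huang, Nualart and Viitasaari \cite{HNV20}. For the one-dimensional equation with space-time white noise, they showed that the normalized integral of the solution over $[-R,R]$ is within $C_tR^{-1/2}$ of the normal law in total variation. Their argument, like most later ones (see for instance \cite{HNVZ20,CKNP23}), has three steps:
\begin{itemize}
\item[(i)] find the order of the variance;
\item[(ii)] bound the Malliavin derivatives of the solution pointwise by heat kernels;
\item[(iii)] insert these bounds in a Malliavin--Stein inequality.
\end{itemize}
The last step integrates pointwise bounds against the spatial covariance. It therefore needs a covariance with a sign or with some special structure, and it gives only upper bounds.

This paper concerns the parabolic Anderson model
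\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W,\qquad u(0,\bullet)=1,
\end{equation}
on $\R_+\times\R^d$, understood in the Skorohod sense. The noise has formal covariance $\gamma_0(t-s)\gamma_1(x-y)$, where $\gamma_1$ is the Fourier transform of a measure $\mu$. More precisely, $W$ is an isonormal process over the completion $\kH$ of $C_c^\infty(\R_+\times\R^d)$ for the inner product
\[
\langle f,g\rangle_\kH=\int_{\R_+^2}ds\,dr\,\gamma_0(s-r)\int_{\R^d}\mu(d\xi)\,\widehat f(s,\xi)\,\widehat g(r,-\xi).
\]
Here the hat denotes the Fourier transform in space. A square integrable solution is necessarily given by the series
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}I_n(f_{t,x,n}),
\end{equation}
where $f_{t,x,n}$ is the symmetrization of $p_{t-s_n}(x-x_n)\cdots p_{s_2-s_1}(x_2-x_1)\1_{\{0<s_1<\dots<s_n<t\}}$ and $p$ is the heat kernel; see \cite{HHNT15}. We fix $t>0$ and make two assumptions.

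\begin{hyp}\label{h1}
$\gamma_0$ is either the Dirac mass at $0$ or a nonnegative, nonnegative-definite, locally integrable function, and $c_0:=\int_0^t\int_0^t\gamma_0(s-r)\,ds\,dr>0$. The measure $\mu$ is nonnegative, symmetric, tempered and not zero.
\end{hyp}

\begin{hyp}\label{h2}
For every $\lambda>0$, $\ \sum_{n\ge1}\lambda^n n!\,\|f_{t,0,n}\|^2_{\kH^{\otimes n}}<\infty$.
\end{hyp}

Hypothesis \ref{h2} says that \eqref{pam} has a square integrable solution up to time $t$ when $\dot W$ is multiplied by any constant. Nothing else is required of $\mu$. In particular, we assume neither $\gamma_1\ge0$ nor Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

Let $B(\xi,r)$ be the closed ball with center $\xi$ and radius $r$, and let $B_R=B(0,R)$. Put
\[
F_R=\int_{B_R}(u(t,x)-1)\,dx,\qquad \sigma_R^2=\E[F_R^2],\qquad X_R=\frac{F_R}{\sigma_R},\qquad V_R=\frac{\sigma_R^2}{|B_R|^2},\qquad \eps_R=\E[X_R^3].
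\]
We write $Z$ for a standard normal variable, and $\dTV$, $\dK$ for the total variation and Kolmogorov distances. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $R$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

In the next theorem, the variance orders and the qualitative limit theorems are due to Nualart and Zheng \cite{NZ20} and Nualart, Song and Zheng \cite{NSZ21}. The rates are the main result of Nualart, Xia and Zheng \cite{NXZ22}.

\begin{theorem}[\cite{NZ20,NSZ21,NXZ22}]\label{known}
Assume Hypothesis \ref{h1} and one of the following:

{\rm(1)} $\gamma_1\ge0$ is integrable, Dalang's condition holds, and $\alpha=d$;

{\rm(2)} $\gamma_1(x)=|x|^{-\beta}$ with $0<\beta<2\wedge d$, and $\alpha=\beta$;

{\rm(3)} $d=1$, the noise is fractional with Hurst indices $H_0\ge\frac12$ in time and $H_1<\frac12$ in space, $H_0+H_1>\frac34$, and $\alpha=1$.

\noindent Then $V_R\asymp R^{-\alpha}$ and $\dTV(X_R,Z)\lesssim R^{-\alpha/2}$ as $R\to\infty$.
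\end{theorem}

The existence theorems behind these three cases hold at every noise intensity, so Hypothesis \ref{h2} is satisfied in each of them.

Our result is expressed through a few integrals of $\mu$. Let $\phi_R=\1_{B_R}/|B_R|$, and set
\[
S_1(R)=\int_{B_1}\hphi_R(\xi)^2\,\mu(d\xi),\qquad
U(R)=\int_{\R^d}\phi_R(x)\Big|\int_{B_1}e^{i\xi\cdot x}\,\hphi_R(\xi)\,\mu(d\xi)\Big|^2dx .
\]
Let $\Gamma$ and $E_a$, $a>0$, be the operators on $L^2([0,t])$ with kernels $\gamma_0(s-r)$ and $e^{-a|s-r|}$, and let $w_k(a)=\tr[(\Gamma E_a)^k]$. For noise that is white in time, $w_k(a)\asymp a^{1-k}$ when $a\ge1$. For $k=2,3$, set
\[
S_k(R)=\int_{\R^d}\mu\big(B(\xi,1/R)\big)^{k-1}w_k(1+|\xi|^2)\,\mu(d\xi),\qquad
M(R)=\sup_{\xi\in\R^d}\frac{\mu(B(\xi,1/R))}{1+|\xi|^2}.
\]

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}.

{\rm(1)} For $R\ge1$, we have $V_R\asymp S_1(R)+S_2(R)$ and
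\begin{equation}\label{rate}
\dTV(X_R,Z)\asymp\dK(X_R,Z)\asymp\eps_R\asymp V_R^{1/2}+\frac{U(R)+S_3(R)}{V_R^{3/2}} .
\end{equation}

{\rm(2)} $X_R$ converges in law to $Z$ as $R\to\infty$ if and only if
\begin{equation}\label{crit}
\lim_{R\to\infty}\frac{M(R)^2}{S_1(R)+S_2(R)}=0 .
\end{equation}

{\rm(3)} If \eqref{crit} holds, then, uniformly over Borel sets $A\subset\R$,
\[
\PP(X_R\in A)=\PP(Z\in A)+\frac{\eps_R}{6}\,\E\big[(Z^3-3Z)\1_A(Z)\big]+o(\eps_R).
\]
In particular,
\[
\lim_{R\to\infty}\frac{\dTV(X_R,Z)}{\eps_R}=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}},\qquad
\lim_{R\to\infty}\frac{\dK(X_R,Z)}{\eps_R}=\frac1{6\sqrt{2\pi}} .
\]
\end{theorem}

Condition \eqref{crit} says that the weighted mass of every ball of radius $1/R$ in frequency space is small compared with the standard deviation of the average. The first corollary relates this to earlier work.

\begin{corollary}\label{cor1}
Under Hypotheses \ref{h1} and \ref{h2}, for $R\ge1$,
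\begin{equation}\label{simple}
R^{-d/2}\lesssim V_R^{1/2}\lesssim\dTV(X_R,Z)\lesssim V_R^{1/2}+M(R)V_R^{-1/2}.
\end{equation}
In each case of Theorem \ref{known}, $\dTV(X_R,Z)\asymp R^{-\alpha/2}$. Under hypothesis {\rm(H1)} of {\rm\cite{NSZ21}}, $\dTV(X_R,Z)\asymp R^{-1/2}$.
\end{corollary}

Hypothesis (H1) of \cite{NSZ21} concerns $d=1$ and a spectral density $\varphi$ that is continuous and zero at the origin, with $\int\varphi(x)^2(1+x^2)^{-1}dx<\infty$ and $\varphi(x+y)\le C(\varphi(x)+\varphi(y))$. Finding a rate in that setting was left open in the introduction of \cite{NXZ22}.

In all these cases the rate is $V_R^{1/2}$. The next two corollaries show that it can be slower.

\begin{corollary}[Oscillating covariance]\label{cor2}
Let $\gamma_0$ be as in Hypothesis \ref{h1}, and let $\gamma_1(x)=\cos(v\cdot x)|x|^{-\beta}$ with $v\ne0$ and $0<\beta<2\wedge d$. Then, as $R\to\infty$,
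\[
\dTV(X_R,Z)\asymp\begin{cases}
R^{-d/2}&\text{if }\beta>2d/3,\\
R^{-d/2}\log R&\text{if }\beta=2d/3,\\
R^{3d/2-3\beta}&\text{if }d/2<\beta<2d/3,\\
(\log R)^{-3/2}&\text{if }\beta=d/2,\\
1&\text{if }\beta<d/2.
\end{cases}
\]
For $\beta<d/2$, no sequence $X_{R_j}$ with $R_j\to\infty$ converges in law to $Z$.
\end{corollary}

For $b>0$, let $L_k(b,R)=R^{-\min(kb,\,k-1)}$, multiplied by $1+\log R$ if $kb=k-1$.

\begin{corollary}[Fractional sheets]\label{cor3}
Let $\mu(d\xi)=\prod_{i=1}^d|\xi_i|^{1-2H_i}d\xi$ with $H_i\in(0,1)$, and assume Hypotheses \ref{h1} and \ref{h2}. Put $\beta_i=2-2H_i$, $\beta=\sum_i\beta_i$ and $P_k(R)=\prod_iL_k(\beta_i,R)$. Then
\[
V_R\asymp R^{-\beta}+P_2(R),\qquad \dTV(X_R,Z)\asymp V_R^{1/2}+P_3(R)V_R^{-3/2}.
\]
\end{corollary}

If this noise is also fractional in time, with index $H_0\ge\frac12$, then it is solvable for all times when $\beta<2$ and $\beta+\sum_i(\beta_i-1)_+<4H_0$, by \cite[Theorems 1.2 and 1.3]{Chen19}. Hypothesis \ref{h2} then follows by scaling. For example, $(H_0,H_1,H_2)=(0.5,0.35,0.9)$ gives the rate $R^{-1/2}$, while $V_R^{1/2}\asymp R^{-0.7}$.

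The proof uses no pointwise bounds on Malliavin derivatives. By the Feynman--Kac formula, $F_R+|B_R|$ is a limit of positive mixtures of Wick exponentials. This makes $F_R$ a convex function of the noise, so its distance to the normal law is controlled by its skewness. It also gives a size-bias coupling, which we expand to second order to obtain the lower bound and the exact constant. The main estimate is Proposition \ref{key}. It shows that, under Hypothesis \ref{h2} alone, all higher chaoses are dominated by the second one, uniformly in $R$.

Several ingredients come from earlier work. The reduction of a convex Gaussian functional to a convex function of one normal variable is due to Ehrhard \cite{Ehr83}; see \cite{PV18,Val19} for applications. The link between convex transforms and skewness goes back to van Zwet \cite{vZ64}. Size-bias couplings in Stein's method are developed in \cite{GR96}. In a fixed Wiener chaos, exact rates are given by cumulants \cite{BBNP12,NP15}, and for quadratic variations by the third cumulant alone \cite{NV16}. The regimes in Corollary \ref{cor2} parallel those found there.

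We add three remarks.
\begin{itemize}
\item[1)] Some strengthening of square integrability is needed for $\eps_R$ to make sense. The proof uses Hypothesis \ref{h2} for only one sufficiently large absolute value of $\lambda$.
\item[2)] We use $\gamma_0\ge0$ throughout, so noise that is rough in time is not covered. We do not track how the constants depend on $t$.
\item[3)] The method of \cite{NXZ22} has been extended to time-independent noise in \cite{BY22} and to a non-separable covariance in \cite{WY26}. For pointwise functions of a Gaussian field, the effect of spectral singularities away from the origin was studied by Rosenblatt \cite{Ros81}, and spectral conditions for the central limit theorem are given in \cite{MN24}.
\end{itemize}

Section \ref{sec2} collects the tools. Section \ref{sec3} derives the results above from two propositions, which are proved in Section \ref{sec4}.

\section{Preliminaries and technical lemmas}\label{sec2}

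Hypotheses \ref{h1} and \ref{h2} are in force from now on, and $R\ge1$. We often omit $R$ from $V_R$, $S_k(R)$, $U(R)$ and $M(R)$. Implicit constants may depend on $d,t,\gamma_0,\mu$, but not on $R$ or on the truncation level $N$ introduced below.

\subsection{Wiener chaos and Feynman--Kac representation}

Let $Y,Y'$ be independent standard Brownian motions in $\R^d$, with expectation $\bE$. For $\bs\in\R^n$ and $\bxi\in\R^{nd}$, put
\[
\psi_n(\bs,\bxi)=\1_{[0,t]^n}(\bs)\,\bE\exp\Big(i\sum_j\xi_j\cdot Y_{s_j}\Big)\ge0 .
\]
When $0=s_0<s_1<\dots<s_n\le t$,
\begin{equation}\label{psi}
\psi_n(\bs,\bxi)=\prod_{j=1}^n\exp\Big(-\tfrac12(s_j-s_{j-1})|\xi_j+\dots+\xi_n|^2\Big).
\end{equation}
Given a function $\varpi\ge0$ on $\R^d$, define
\[
\langle f,g\rangle_\varpi=\int\mu^{\otimes n}(d\bxi)\,\varpi\Big(\sum_j\xi_j\Big)\int d\bs\,d\br\prod_j\gamma_0(s_j-r_j)\,f(\bs,\bxi)\,g(\br,\bxi).
\]
This form is nonnegative-definite, monotone on nonnegative functions, and invariant under a common translation of all the times. We have
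\[
a_n:=\langle\psi_n,\psi_n\rangle_1=(n!)^2\|f_{t,x,n}\|^2_{\kH^{\otimes n}}.
\]
So Hypothesis \ref{h2} reads $\sum_n\lambda^na_n/n!<\infty$ for all $\lambda$. By hypercontractivity \cite[Section 2.8]{NP12}, $u(t,x)$ has moments of all orders. In particular $V_R\lesssim1$.

Fix $N_0\ge1$ with $\mu(B_{N_0})>0$. For $N\ge N_0$, let $\mu_N$ be the restriction of $\mu$ to $B_N$. By \eqref{chaos}, the solution associated with $\mu_N$ is the conditional expectation of $u$ given the frequencies $|\xi|\le N$ of the noise. Hence the truncated version of $F_R$ converges to $F_R$ in every $L^p$ as $N\to\infty$. Truncation leaves $S_1$ and $U$ unchanged and decreases $a_n$. The truncated versions of $S_2$ and $S_3$ increase to $S_2$ and $S_3$.

\emph{In the rest of this subsection, and whenever the objects defined here appear, $\mu$ is replaced by $\mu_N$.} Then $\gamma_1(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ is real, bounded and continuous.

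Let $m$ be the law of $\omega=(x,Y)$, where $x$ is uniform on $B_R$ and independent of $Y$. Let $h_\omega\in\kH$ have spatial Fourier transform $\1_{[0,t]}(s)e^{-i\xi\cdot(x+Y_{t-s})}$, and put
\[
\cE_\omega=e^{W(h_\omega)-\frac12\|h_\omega\|_\kH^2},\qquad
K(\omega,\omega')=\langle h_\omega,h_{\omega'}\rangle_\kH=\int_0^t\!\!\int_0^t\gamma_0(s-r)\gamma_1(x+Y_s-x'-Y'_r)\,ds\,dr .
\]
Since $\bE[h_\omega^{\otimes n}]=n!f_{t,x,n}$ and $\cE_\omega=\sum_nI_n(h_\omega^{\otimes n})/n!$, formula \eqref{chaos} gives
\begin{equation}\label{FK}
F:=\frac{F_R}{|B_R|}=\int\cE_\omega\,m(d\omega)-1 .
\end{equation}

Define the bounded kernels
\[
g=e^K-1,\qquad Q_\lambda=e^{\lambda K}-1-\lambda K\ge0\quad(\lambda>0).
\]
Let $\bK,\bG,\bQ_\lambda$ be the operators on $L^2(m)$ with kernels $K,g,Q_\lambda$. They are nonnegative-definite, because every pointwise power of $K$ is a Gram kernel. We write $\|\cdot\|_p$ for the norm of $L^p(m)$ and $\|\cdot\|$ for the operator norm, and we set
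\[
b=\bG1,\qquad b_1=\bK1,\qquad \kn(\omega)=\|g(\omega,\bullet)\|_2 .
\]
The identity $\E\prod_i\cE_{\omega_i}=\prod_{i<j}(1+g(\omega_i,\omega_j))$ gives
\begin{equation}\label{moments}
V=\E[F^2]=\int b\,dm,\qquad \kappa:=\E[F^3]=3\|b\|_2^2+\tr\bG^3\ge3V^2 .
\end{equation}

\subsection{Convex functions of a normal variable}

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr83} states that $A\mapsto\Phi^{-1}(\PP(\mathbf Z\in A))$ is concave under Minkowski combinations of convex sets, where $\mathbf Z$ is a standard Gaussian vector.

\begin{lemma}\label{convex}
$X_R$ has the law of $q(Z)$ for a convex nondecreasing function $q:\R\to\R$.
\end{lemma}

\begin{proof}
For a random variable $X$, let $q_X$ be its quantile function composed with $\Phi$. Then $q_X$ is nondecreasing and $q_X(Z)$ has the law of $X$.

If $X=\Psi(\mathbf Z)$ with $\Psi$ convex, Ehrhard's inequality applied to the sublevel sets of $\Psi$ shows that $q_X$ is convex. Convexity of $q_X$ is preserved under convergence in law, since quantile functions converge at the continuity points of the limit.

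Let $(e_i)$ be an orthonormal basis of $\kH$. By \eqref{FK}, $\E[F\mid W(e_1),\dots,W(e_j)]+1$ is a positive mixture of exponentials of affine functions, so it is convex. Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

The next two lemmas are general tools. They rest on the fact that such a law has a monotone Stein kernel.

\begin{lemma}\label{stein}
Let $X=q(Z)\in L^4$ with $q$ convex and nondecreasing, $\E X=0$ and $\E X^2=1$. Put $\eps=\E X^3$. There is a nondecreasing function $\tau\ge0$ such that
\begin{equation}\label{kernel}
\E[Xf(X)]=\E[\tau(Z)f'(X)]
\end{equation}
for every Lipschitz function $f$, and
\begin{equation}\label{taubounds}
\E|\tau(Z)-1|\le4\eps,\qquad \E\big[|X|\,|\tau(Z)-1|\big]\le\tfrac32\eps .
\end{equation}
Consequently $\dTV(X,Z)\le8\eps$.
\end{lemma}

\begin{proof}
Put $\tau(z)=q'(z)\int_0^1\E\,q'(\rho z+\sqrt{1-\rho^2}\,Z)\,d\rho$. This is a product of two nonnegative nondecreasing functions. The Gaussian covariance identity gives \eqref{kernel} for nondecreasing locally Lipschitz $f$ with $f(X)\in L^2$, first for Lipschitz $q$ and $f$ and then by monotone convergence. By linearity it holds for differences of such functions. Writing $\tau=\tau(Z)$, we obtain
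\[
\E\tau=1,\qquad \E[X\tau]=\eps/2,\qquad \E X_-^3=2\E[X_-\tau]\le2\E X_-=\E|X| .
\]
The inequality holds because $X_-$ and $\tau$ are monotone in $Z$ in opposite directions.

Choose $z_1$ with $q(z_1)=0$, and let $\bar\Phi=1-\Phi$. For $a\ge z_1$ we have $\E[X\mid Z>a]\ge\E X_+=\frac12\E|X|$, and the symmetric statement holds for $a\le z_1$. Thus $\E[X\1_{\{Z>a\}}]\ge\frac12\E|X|\,\Phi(a)\bar\Phi(a)$ for all $a$. Since $\tau-1=\int(\1_{\{Z>a\}}-\bar\Phi(a))\,d\tau(a)$,
\[
\frac\eps2=\E[X(\tau-1)]\ge\frac{\E|X|}2\int\Phi\bar\Phi\,d\tau\ge\frac{\E|X|}{4}\,\E|\tau-1| .
\]
Also $1\le\E|X|\,\E|X|^3\le\E|X|\,(\eps+2\E|X|)$, so $\E|X|\ge\frac12$ if $\eps\le1$. This proves the first bound in \eqref{taubounds} for $\eps\le1$. For $\eps>1$ it follows from $\E|\tau-1|\le2$.

Next choose $z_0$ such that $\tau\le1$ to its left and $\tau\ge1$ to its right, and put $x_0=q(z_0)$. Then $\E[|X-x_0|\,|\tau-1|]=\eps/2$. By monotonicity, $\E[X(\tau-1)_+]$ and $-\E[X(\tau-1)_-]$ are nonnegative, and their sum is $\eps/2$. They are at least $\frac12x_0\E|\tau-1|$ and $-\frac12x_0\E|\tau-1|$ respectively. Hence $|x_0|\,\E|\tau-1|\le\eps$, and the second bound follows.

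Finally, for a Borel set $A$, let $f_A$ be the bounded solution of $f'(x)-xf(x)=\1_A(x)-\PP(Z\in A)$. Then $|f_A'|\le2$ by \cite[Theorem 3.3.1]{NP12}, and
\begin{equation}\label{steineq}
\PP(X\in A)-\PP(Z\in A)=\E[f_A'(X)(1-\tau)] .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{edge}
Let $X_j=q_j(Z)$ be as in Lemma \ref{stein}, with $0<\eps_j=\E X_j^3\to0$. Suppose that for every $\theta\in\R$,
\[
\E[X_je^{i\theta X_j}]=\big(i\theta-\tfrac12\eps_j\theta^2\big)\E[e^{i\theta X_j}]+o(\eps_j).
\]
Then $\PP(X_j\in A)-\PP(Z\in A)=\frac{\eps_j}6\E[(Z^3-3Z)\1_A(Z)]+o(\eps_j)$, uniformly in $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{stein}, $\dTV(X_j,Z)\to0$, so $q_j(z)\to z$ for every $z$. The functions $r_j=(\tau_j-1)/\eps_j$ are nondecreasing and $\E|r_j(Z)|\le4$. They are therefore locally uniformly bounded, and every subsequence has a further subsequence that converges almost everywhere to some $r$. By \eqref{taubounds},
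\[
\limsup_j\E\big[|r_j(Z)|\1_{\{|Z|\ge L\}}\big]\le3/L\qquad(L>0),
\]
so the convergence also holds in $L^1$ of the Gaussian measure. By \eqref{kernel} and the assumption,
\[
\E[r(Z)e^{i\theta Z}]=\tfrac{i\theta}2e^{-\theta^2/2}=\E\big[\tfrac Z2e^{i\theta Z}\big]\qquad(\theta\ne0).
\]
Thus $r(z)=z/2$, and $\E|r_j(Z)-X_j/2|\to0$ along the whole sequence.

By \eqref{steineq}, the difference to be estimated equals $-\frac{\eps_j}2\E[X_jf_A'(X_j)]+o(\eps_j)$. Since $\dTV(X_j,Z)\to0$ and $\E X_j^2=1$, we may replace $X_j$ by $Z$ here, uniformly in $A$. Gaussian integration by parts gives $\E[Zf_A'(Z)]=-\frac13\E[(Z^3-3Z)\1_A(Z)]$.
\end{proof}

\subsection{Technical lemmas}

Put $\nu(d\xi)=(1+|\xi|^2)^{-1}\mu(d\xi)$. We will use the classical bound
\begin{equation}\label{decay}
|\hphi_R(\xi)|\lesssim(1+R|\xi|)^{-(d+1)/2}.
\end{equation}

\begin{lemma}\label{weights}
Let $k\in\{2,3\}$.

{\rm(i)} $w_k(a)\asymp w_k(a')$ whenever $a\asymp a'$. For $a\ge1$, we have $a^{-k}\lesssim w_k(a)\lesssim a^{-1}$ and $w_3(a)\lesssim a^{-1}w_2(a)$.

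{\rm(ii)} If $J$ runs over a grid of cubes with side $\asymp1/R$ and centers $\xi_J$, then
\[
S_k\asymp\sum_J\mu(J)^kw_k(1+|\xi_J|^2).
\]

{\rm(iii)} $S_2\gtrsim R^{-d}$, $\ M^3\lesssim S_3\lesssim MS_2$, and $\int\nu(B(\xi,1/R))\,\nu(d\xi)\asymp\sum_J\nu(J)^2\lesssim S_2$.
\end{lemma}

\begin{proof}
With the convention $s_{k+1}=s_1$,
\[
w_k(a)=\int_{[0,t]^{2k}}\prod_{j=1}^k\gamma_0(r_j-s_{j+1})\,e^{-a|s_j-r_j|}\,d\bs\,d\br.
\]
So $w_k$ is positive and nonincreasing. The Fourier transform of $e^{-a|s|}$ is $2a/(a^2+y^2)$. Hence $0\le aE_a\le2$, and $aE_a$ is nondecreasing in $a$ as an operator. Since $\Gamma$ is bounded and nonnegative-definite, $a^kw_k(a)=\tr[(\Gamma^{1/2}aE_a\Gamma^{1/2})^k]$ is nondecreasing. These facts and $\tr E_a=t$ give (i).

Subdividing the cubes a bounded number of times changes the sum in (ii) by a bounded factor. We may thus assume that their diameter is at most $1/R$, and the lower bound on $S_k$ follows. For the upper bound, note that $B(\xi,1/R)$ meets a bounded number of cubes and that $\mu(J)\mu(J')^{k-1}\le\mu(J)^k+\mu(J')^k$.

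Part (iii) follows from (i) and (ii), together with the same comparison for $\nu$. For its first assertion, apply Cauchy--Schwarz to the $O(R^d)$ cubes that meet $B_{N_0}$.
\end{proof}

Fix an even Schwartz probability density $\chi$ that is positive on $B_2$ and such that $\hchi\ge0$ is supported in $B_1$. For instance, normalize the square of the Fourier transform of an even, nonnegative, smooth function supported in $B_{1/2}$. With $\chi_R(x)=R^{-d}\chi(x/R)$, we have
\begin{equation}\label{window}
R^{-d}\1_{B_{2R}}\lesssim\chi_R,\qquad 0\le\hchi_R\le\1_{B_{1/R}} .
\end{equation}

\begin{lemma}\label{L2}
If $|\Theta(\xi)|\lesssim(1+|\xi|^2)^{-1}$ and $A$ is a bounded Borel set, then
\[
\int\phi_R(x)\Big|\int_Ae^{i\xi\cdot x}\hphi_R(\xi)\Theta(\xi)\,\mu(d\xi)\Big|^2dx\lesssim\int_A\hphi_R(\xi)^2\,\nu(B(\xi,1/R))\,\nu(d\xi),
\]
uniformly in $A$. In particular,
\begin{equation}\label{Ubound}
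U\lesssim\int_{B_1}\hphi_R(\xi)^2\,\mu(B(\xi,1/R))\,\mu(d\xi)\lesssim MS_1 .
\end{equation}
\end{lemma}

\begin{proof}
Bound $\phi_R$ by $C\chi_R$ and expand the square. Then use \eqref{window} and the inequality $2|\hphi_R(\xi)\hphi_R(\xi')|\le\hphi_R(\xi)^2+\hphi_R(\xi')^2$.
\end{proof}

\begin{lemma}\label{traces}
For $k=2,3$, $\ \tr\bK^k\asymp S_k$.
\end{lemma}

\begin{proof}
For integrable $f\ge0$, consider the nonnegative operator $T_f=\int f(x)\,\bE[h_{(x,Y)}\otimes h_{(x,Y)}]\,dx$ on $\kH$. Then $\tr\bK^k=\tr T_{\phi_R}^k$. The quantity $(\tr T_f^k)^{1/k}$ is monotone and subadditive in $f$. It is also unchanged when $f$ is translated, because translations act unitarily on $\kH$. Now $\phi_R\lesssim\chi_R\lesssim\phi_R*\pi_R$, where $\pi_R(x)=R^{-d}(1+|x|/R)^{-d-1}$ has bounded integral. Hence $\tr\bK^k\asymp\tr T_{\chi_R}^k$.

With cyclic indices,
\[
\tr T_{\chi_R}^k=\int\mu^{\otimes k}(d\bxi)\int d\bs\,d\br\prod_{j=1}^k\hchi_R(\xi_j-\xi_{j-1})\,\gamma_0(r_j-s_{j+1})\,\psi_2\big((r_j,s_j),(\xi_j,-\xi_{j-1})\big).
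\]
On the support of the integrand, all the $\xi_j$ lie in $B(\xi_1,1/R)$. Put $a=1+|\xi_1|^2$. By \eqref{psi}, the $j$th factor $\psi_2$ lies between $e^{-t}e^{-a|r_j-s_j|}$ and $e^{t}e^{-a|r_j-s_j|/4}$. So the integral is comparable to
\[
\int\mu^{\otimes k}(d\bxi)\,w_k(1+|\xi_1|^2)\prod_j\hchi_R(\xi_j-\xi_{j-1}).
\]
This is at most $S_k$. Since $\hchi\ge\frac12$ near the origin, it is also at least a constant times the sum in Lemma \ref{weights}(ii), for a fine enough grid.
\end{proof}

\section{Normal approximation under Hypotheses \ref{h1} and \ref{h2}}\label{sec3}

The following two propositions concern the original measure $\mu$. Their proofs are deferred to Section \ref{sec4}.

\begin{proposition}\label{third}
We have $V_R\asymp S_1+S_2$ and
\[
\eps_RV_R^{3/2}\asymp V_R^2+U+S_3,\qquad \eps_R\lesssim1 .
\]
\end{proposition}

\begin{proposition}\label{char}
Put $\delta_R=\eps_R^{1/3}+\mu(B_{R^{-1/2}})^{1/2}+R^{-1/4}$. Uniformly in $\theta\in\R$,
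\[
\Big|\E[X_Re^{i\theta X_R}]-\big(i\theta-\tfrac12\eps_R\theta^2\big)\E[e^{i\theta X_R}]\Big|\lesssim\delta_R\,\eps_R\,|\theta|^3(1+|\theta|).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (1).} Lemmas \ref{convex} and \ref{stein} give $\dK\le\dTV\le8\eps_R$. In view of Proposition \ref{third}, it remains to prove $\dK\gtrsim\eps_R$.

Let $f(\theta)=\E[e^{i\theta X_R}]$. Since $\delta_R\lesssim1$, Proposition \ref{char} gives
\[
f'(\theta)=\big(-\theta-\tfrac i2\eps_R\theta^2\big)f(\theta)+O(\eps_R\theta^3),\qquad 0\le\theta\le1.
\]
Solving this linear equation, we get $f(\theta)=\exp(-\theta^2/2-i\eps_R\theta^3/6)+O(\eps_R\theta^4)$. As $\eps_R\lesssim1$, there is $\theta_0>0$, independent of $R$, such that
\[
-\E\sin(\theta X_R)\gtrsim\eps_R\theta^3,\qquad 0<\theta\le\theta_0 .
\]
Let $\vartheta\ge0$ be a nonzero smooth function with compact support in $(0,\theta_0)$, and put $H(x)=\int\vartheta(\theta)\sin(\theta x)\,d\theta$. This is an odd Schwartz function, so
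\[
\eps_R\lesssim|\E H(X_R)-\E H(Z)|\le\|H'\|_{L^1(\R)}\,\dK(X_R,Z).
\]

\emph{Part (2).} By \eqref{rate}, \eqref{Ubound} and Lemma \ref{weights}(iii),
\begin{equation}\label{sandwich}
V_R^{1/2}+\big(MV_R^{-1/2}\big)^3\lesssim\dK(X_R,Z)\le\dTV(X_R,Z)\lesssim V_R^{1/2}+MV_R^{-1/2}.
\end{equation}
Convergence in law to $Z$ implies $\dK(X_R,Z)\to0$, and hence \eqref{crit}.

Conversely, assume \eqref{crit}. Since $V_R$ is bounded, $M(R)\to0$, so $\mu$ has no atoms. As $S_2(1)<\infty$, dominated convergence gives $S_1(R)+S_2(R)\to0$. The right-hand side of \eqref{sandwich} therefore tends to zero.

\emph{Part (3).} Under \eqref{crit}, we have just seen that $\eps_R\to0$ and $\mu(\{0\})=0$. Thus $\delta_R\to0$, and the expansion follows from Proposition \ref{char} and Lemma \ref{edge}. The two limits are obtained from
\[
\E[(Z^3-3Z)_+]=\frac{1+4e^{-3/2}}{\sqrt{2\pi}},\qquad \sup_x\big|\E[(Z^3-3Z)\1_{\{Z\le x\}}]\big|=\frac1{\sqrt{2\pi}} .
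\]
This completes the proof. \hfill$\square$

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
The bounds \eqref{simple} follow from \eqref{sandwich} and $V_R\gtrsim S_2\gtrsim R^{-d}$. They show that the rate is $V_R^{1/2}$ whenever $M\lesssim V_R$.

In cases (1) and (3) of Theorem \ref{known}, $\mu$ has a density that is $O(1+|\xi|^2)$, so $M\lesssim R^{-d}$. In case (2), $M\lesssim R^{-\beta}$. Under (H1) of \cite{NSZ21}, which is stable under multiplication of $\varphi$ by a constant, Hypothesis \ref{h2} holds and
\[
\varphi(x)\le C\int_0^1\big(\varphi(x-y)+\varphi(y)\big)\,dy\lesssim1+|x|.
\]
So $M\lesssim R^{-1}$. Also $V_R\lesssim R^{-1}$ by \cite[Proposition 1.2]{NSZ21}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The kernels $f_{t,x,n}$ are nonnegative and $|\gamma_1(x)|\le|x|^{-\beta}$. Hypothesis \ref{h2} thus follows from the case of the Riesz kernel.

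The density of $\mu$ is a multiple of $|\xi-v|^{\beta-d}+|\xi+v|^{\beta-d}$. Take $R$ large. If $\xi$ is at distance $r$ from $\{v,-v\}$, then $\mu(B(\xi,1/R))\asymp R^{-d}(r\vee R^{-1})^{\beta-d}$. By Lemma \ref{weights}(i), the region $r\ge1$ contributes $O(R^{-(k-1)d})$ to $S_k$. Therefore
\[
S_k\asymp R^{-(k-1)d}\int_0^1(r\vee R^{-1})^{(k-1)(\beta-d)}\,r^{\beta-1}dr\asymp L_k(\beta/d,R^d),\qquad k=2,3.
\]
The density is bounded near the origin, and $\hphi_R^{\,2}\lesssim R^{-d-1}$ away from it. Using $\int\hphi_R^{\,2}\,d\xi\asymp R^{-d}$ and \eqref{Ubound}, we get
\[
S_1\lesssim R^{-d}\lesssim S_2,\qquad U\lesssim R^{-2d}+R^{-d-1}S_2\lesssim S_2^2 .
\]
By \eqref{rate}, both distances are comparable to $S_2^{1/2}+S_3S_2^{-3/2}$. This gives the five cases and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Use the grid of side $1/\lceil R\rceil$ in Lemma \ref{weights}(ii), and group its cubes into unit cubes. Within a unit cube, the sum of $\mu(J)^k$ factorizes over the coordinates. The $i$th factor is comparable to the $k$th power of the mass of the corresponding unit interval, multiplied by $L_k(\beta_i,R)$ if that interval touches $0$ and by $R^{1-k}$ otherwise. Since $R^{1-k}\le L_k(\beta_i,R)$ and $S_k(1)<\infty$, we obtain $S_k\asymp P_k$.

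By \eqref{decay} and the homogeneity of $\mu$,
\[
R^{-\beta}\lesssim S_1\lesssim\sum_{1\le2^j\le R}2^{-j(d+1)}(2^j/R)^\beta\lesssim R^{-\beta}+R^{-d-1}(1+\log R).
\]
Hence $V_R\asymp R^{-\beta}+P_2$. In the same way, \eqref{Ubound} gives
\[
U\lesssim\sum_{1\le2^j\le R}2^{-j(d+1)}(2^j/R)^{2\beta}P_2(2^j).
\]
The $j$th term is comparable to $R^{-2\beta}2^{j\zeta}(1+j)^l$ for some fixed $\zeta\in\R$ and $l\ge0$. If $\zeta<0$, the sum is $O(R^{-2\beta})$. Otherwise it is $O((1+\log R)R^{-d-1}P_2(R))$. In both cases $U\lesssim V_R^2$, and \eqref{rate} gives the result.
\end{proof}

\section{Moment estimates}\label{sec4}

In this section $\mu$ is replaced by $\mu_N$. All the bounds are uniform in $N$, so Propositions \ref{third} and \ref{char} follow by letting $N\to\infty$. They depend on the next estimate.

\begin{proposition}\label{key}
For all $\lambda>0$ and $p\ge1$,
\[
\Big\|\int K(\bullet,\omega')^2\,e^{\lambda|K(\bullet,\omega')|}\,m(d\omega')\Big\|_p\lesssim S_2,
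\]
where the constant may depend on $\lambda$ and $p$.
\end{proposition}

Put $v_n=\langle\psi_n,\psi_n\rangle_{\hchi_R}$. Proposition \ref{key} is a consequence of two lemmas, proved in Section \ref{aux}.

\begin{lemma}\label{domination}
For every $\lambda>0$ there is a constant $C_\lambda$ such that $v_n\le C_\lambda\lambda^{-n}n!\,S_2$ for all $n\ge2$.
\end{lemma}

\begin{lemma}\label{JN}
There is a constant $C$ such that, for all even $n\ge2$ and all $p\ge1$,
\[
\Big\|\int K(\bullet,\omega')^n\,m(d\omega')\Big\|_p\le C\,(2e(1+p))^n\,v_n .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
We have $K^2e^{\lambda|K|}\le2\sum_n\lambda^{n-2}K^n/(n-2)!$, where $n\ge2$ runs over the even integers. Apply Lemma \ref{JN} to each term, and then Lemma \ref{domination} with a parameter larger than $2e(1+p)\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{third}}

\textbf{Step 1.} Each of $g^2$, $Q_\lambda$ and $Q_\lambda^2$ is bounded pointwise by $CK^2e^{\lambda'|K|}$ for some $\lambda'$. Proposition \ref{key} therefore gives
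\begin{equation}\label{rem}
\|\kn\|_4^2\lesssim S_2,\qquad \|\bQ_\lambda1\|_4\lesssim S_2,\qquad \tr\bQ_\lambda^3\lesssim S_2^2 .
\end{equation}
For the last bound, use $Q_\lambda\ge0$ and $2xy\le x^2+y^2$ to write
\[
\tr\bQ_\lambda^3\le\int m(d\omega)\,(\bQ_\lambda1)(\omega)\int Q_\lambda(\omega,\omega')^2\,m(d\omega'),
\]
and apply Cauchy--Schwarz.

\medskip\textbf{Step 2.} By \eqref{moments}, $V=\int b_1\,dm+\iint Q_1\,dm\,dm$. The second term is $\lesssim S_2$ by \eqref{rem}. Since $\iint K^n\,dm\,dm\ge0$ for all $n$, it is also at least $\frac12\tr\bK^2\gtrsim S_2$. The first term equals
\[
\int\hphi_R(\xi)^2\int_0^t\!\!\int_0^t\gamma_0(s-r)e^{-(s+r)|\xi|^2/2}\,ds\,dr\,\mu(d\xi).
\]
The region $|\xi|\le1$ contributes an amount comparable to $S_1$. By \eqref{decay}, the rest is $O(R^{-d-1}a_1)$, which is $O(S_2)$. Hence $V\asymp S_1+S_2$, and in particular $V\gtrsim R^{-d}$.

\medskip\textbf{Step 3.} We have $b=b_1+\bQ_11$ and $\bK\le\bG=\bK+\bQ_1$. Combining \eqref{moments}, \eqref{rem}, Lemma \ref{traces} and the triangle inequality for the Schatten norm of order three, we find
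\begin{equation}\label{kappa}
\kappa\asymp V^2+\|b_1\|_2^2+S_3 .
\end{equation}
Moreover $\|b\|_2^2\le\|\bG\|V$, $\ \tr\bG^3\le\|\bG\|\,\|\kn\|_2^2$, and $\|\bG\|\le\|\kn\|_2\lesssim V^{1/2}$. So $\kappa\lesssim V^{3/2}$, that is, $\eps_R\lesssim1$.

\medskip\textbf{Step 4.} It remains to replace $\|b_1\|_2^2$ by $U$ in \eqref{kappa}. Both are bounded and $V\gtrsim R^{-d}$, so we may assume that $R$ is large. We have
\begin{equation}\label{b1}
b_1(x,Y)=\int e^{i\xi\cdot x}\,\hphi_R(\xi)\,\Theta(\xi,Y)\,\mu(d\xi),\qquad
\Theta(\xi,Y)=\int_0^t\!\!\int_0^t\gamma_0(s-r)e^{i\xi\cdot Y_s-r|\xi|^2/2}\,ds\,dr .
\end{equation}
Note that $|\Theta(\xi,Y)|\lesssim(1+|\xi|^2)^{-1}$ uniformly in $Y$, and that $\Theta(0,Y)=c_0$.

Let $\eta=R^{-1/(d+1)}$. By Lemma \ref{L2}, \eqref{decay} and Lemma \ref{weights}(iii), the frequencies $|\xi|>\eta$ contribute to $b_1$ a function whose squared norm is
\[
\lesssim(R\eta)^{-d-1}S_2=R^{-d}S_2\lesssim V^2 .
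\]
The same holds for the function in the definition of $U$. Thus, if $f(x)=\int_{B_\eta}e^{i\xi\cdot x}\hphi_R(\xi)\,\mu(d\xi)$, then $\|f\|_2=U^{1/2}+O(V)$.

Put $n=2d(d+1)$. On $B_\eta$, expand $\Theta(\bullet,Y)$ by Taylor's formula with a remainder of order $n$. The coefficients, and the constant in the remainder, are bounded by $C(1+\sup_{s\le t}|Y_s|)^n$. Hence
\[
\|b_1-c_0f\|_2\lesssim V+\eta^n+\sum_{j=1}^{n-1}\|\nabla^jf\|_2 .
\]
The interpolation inequality on a ball (\cite[Theorem 5.2]{AF03}, rescaled to $B_R$) states that
\[
\|\nabla^jf\|_2\lesssim\ell^{-j}\|f\|_2+\ell^{n-j}\|\nabla^nf\|_2,\qquad 0<\ell\le R .
\]
Take $\ell=\eta^{-1/2}$, and use $|\nabla^nf|\lesssim\eta^n$ and $\eta^{n/2}=R^{-d}\lesssim V$. We obtain $\|b_1-c_0f\|_2\lesssim V+\eta^{1/2}\|f\|_2$. For large $R$ this gives $V+\|b_1\|_2\asymp V+U^{1/2}$, as required. \hfill$\square$

\subsection{Proof of Proposition \ref{char}}

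Write $\delta=\delta_R$ and $\Lambda=\delta V^{1/2}\kappa$. We use $V^2\le\kappa$ and $V^{1/2}\le\eps_R\lesssim\delta\lesssim1$ without further mention.

\medskip\textbf{Step 1.} Let $\bG_3=3\bK+\bQ_3$, which has kernel $e^{3K}-1$. Since $\tr\bK^3\le\tr\bG^3\le\kappa$, the bounds \eqref{rem} give
\begin{equation}\label{op}
\|\bG\|+\|\bG_3\|\lesssim\kappa^{1/3}\le\delta V^{1/2},\qquad \|\kn\|_4^2\lesssim V .
\end{equation}

By \eqref{b1}, $\|b_1\|_\infty\lesssim\int|\hphi_R|\,d\nu$. On $B_{R^{-1/2}}$, Cauchy--Schwarz bounds this integral by $\mu(B_{R^{-1/2}})^{1/2}S_1^{1/2}$. Outside that ball, we split it over a grid of side $1/R$. By \eqref{decay} and Lemma \ref{weights}(iii), that part is at most
\[
\Big(\sum_J\nu(J)^2\Big)^{1/2}\Big(\sum_J\sup_{J\setminus B_{R^{-1/2}}}\hphi_R^{\,2}\Big)^{1/2}\lesssim S_2^{1/2}R^{-1/4}.
\]
Thus $\|b_1\|_\infty\lesssim\delta V^{1/2}$. Together with \eqref{rem} and \eqref{kappa}, this gives
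\begin{equation}\label{b4}
\|b\|_4^4\lesssim\|b_1\|_\infty^2\|b_1\|_2^2+V^4\lesssim\delta^2V\kappa .
\end{equation}

\textbf{Step 2.} By the Cameron--Martin theorem, multiplying the probability measure by $\cE_\omega$ amounts to shifting the noise by $h_\omega$. This shift multiplies $\cE_{\omega'}$ by $1+g(\omega,\omega')$. It therefore changes $F$ into $F+\Delta_\omega$, where
\[
\Delta_\omega=(\bG\cE)(\omega)=\int g(\omega,\omega')\,\cE_{\omega'}\,m(d\omega').
\]
We have $\E\Delta_\omega=b(\omega)$ and
\begin{equation}\label{D2}
\int\E\Delta^2\,dm=\|b\|_2^2+\tr\bG^3\le\kappa .
\end{equation}
Hypercontractivity from $L^2$ to $L^4$ bounds the $L^4$ norm of $\Delta_\omega-b(\omega)$ by the $L^2$ norm of the same variable with $h$ replaced by $\sqrt3\,h$. That is,
\[
\E(\Delta_\omega-b(\omega))^4\le\big\langle g(\omega,\bullet),\bG_3\,g(\omega,\bullet)\big\rangle^2\le\|\bG_3\|^2\,\kn(\omega)^4 .
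\]
By \eqref{op} and \eqref{b4}, $\int\E\Delta^4\,dm\lesssim\delta^2V\kappa$. With \eqref{D2} and Cauchy--Schwarz, we get
\begin{equation}\label{D3}
\int|b|\,\E\Delta^2\,dm\le\int\E|\Delta|^3\,dm\lesssim\Lambda .
\end{equation}

\textbf{Step 3.} Write $\E_\theta[\,\bullet\,]=\E[e^{i\theta F}\bullet]$. For every bounded function $f$, Step 2 gives
\[
\E_\theta\int f\cE\,dm=\E_\theta\int fe^{i\theta\Delta}\,dm.
\]
Apply this with $f=1$, $f=b$ and $f=\bG b$, noting that $\int\Delta\,dm=\int b\,\cE\,dm$ and $\int b\Delta\,dm=\int(\bG b)\cE\,dm$. Taylor's formula and \eqref{op}, \eqref{D2}, \eqref{D3} yield
\begin{align}
\E_\theta[F]&=i\theta\,\E_\theta\!\int\Delta\,dm-\frac{\theta^2}2\,\E_\theta\!\int\Delta^2dm+O(|\theta|^3\Lambda),\label{e1}\\
\E_\theta\!\int\Delta\,dm&=V\,\E_\theta[1]+i\theta\,\E_\theta\!\int b\Delta\,dm+O(\theta^2\Lambda),\label{e2}\\
\E_\theta\!\int b\Delta\,dm&=\|b\|_2^2\,\E_\theta[1]+O(|\theta|\Lambda).\label{e3}
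\end{align}
In \eqref{e3} we used $\|\bG b\|_2\le\|\bG\|\kappa^{1/2}$.

\medskip\textbf{Step 4.} We claim that
\begin{equation}\label{e4}
\E_\theta\!\int\Delta^2dm=\big(\|b\|_2^2+\tr\bG^3\big)\E_\theta[1]+O\big(|\theta|(1+|\theta|V^{1/2})\Lambda\big).
\end{equation}
Let $g_2$ be the kernel of $\bG^2$, so that $\int\Delta^2dm=\iint g_2(\omega,\omega')\,\cE_\omega\cE_{\omega'}\,dm\,dm$. The shift by $h_\omega+h_{\omega'}$ changes $F$ into $F+\Delta_\omega+\Delta_{\omega'}+D$, where
\[
D=D_{\omega,\omega'}=\int g(\omega,\omega'')\,g(\omega',\omega'')\,\cE_{\omega''}\,m(d\omega'').
\]
Since $\E[\cE_\omega\cE_{\omega'}]=1+g(\omega,\omega')$, the left-hand side of \eqref{e4} equals $T_1+T_2$, with
\[
T_1=\E_\theta\iint g_2\,e^{i\theta(\Delta_\omega+\Delta_{\omega'}+D)}\,dm\,dm,\qquad
T_2=\E_\theta\iint g_2\,g\,e^{i\theta(\Delta_\omega+\Delta_{\omega'}+D)}\,dm\,dm .
\]

Consider $T_1$. We have $\iint g_2^2\,dm\,dm=\tr\bG^4\le\|\bG\|\kappa\lesssim\Lambda$. The mean of $D$ is $g_2$, and its variance is at most $\|\bG\|\,\|g(\omega,\bullet)g(\omega',\bullet)\|_2^2$. So
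\[
\iint\E D^2\,dm\,dm\le\tr\bG^4+\|\bG\|\,\|\kn\|_4^4\lesssim\Lambda .
\]
By Cauchy--Schwarz, removing $D$ from $T_1$ costs $O(|\theta|\Lambda)$. The remaining double integral factorizes:
\[
\iint g_2\,e^{i\theta\Delta_\omega}e^{i\theta\Delta_{\omega'}}\,dm\,dm=\int\big(b+\bG(e^{i\theta\Delta}-1)\big)^2dm .
\]
By \eqref{D2}, it differs from $\|b\|_2^2$ in $L^1(\PP)$ by at most $2|\theta|\,\|\bG\|\kappa+\theta^2\|\bG\|^2\kappa$. This is within the error allowed in \eqref{e4}.

Consider $T_2$. We have $\iint g_2g\,dm\,dm=\tr\bG^3$, and
\[
\int|g_2(\omega,\bullet)g(\omega,\bullet)|\,dm\le\|\bG\|\,\kn(\omega)^2,\qquad \E|D|\le\tfrac12\big(\kn(\omega)^2+\kn(\omega')^2\big).
\]
By symmetry in $\omega$ and $\omega'$,
\[
\big|T_2-(\tr\bG^3)\,\E_\theta[1]\big|\le|\theta|\,\|\bG\|\int\kn^2\,\big(2\E|\Delta|+\kn^2\big)\,dm\lesssim|\theta|\,\|\bG\|\,\big(V\kappa^{1/2}+V^2\big)\lesssim|\theta|\Lambda .
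\]
This proves \eqref{e4}.

Inserting \eqref{e2}--\eqref{e4} into \eqref{e1} and recalling \eqref{moments}, we obtain
\[
\E_\theta[F]=\big(i\theta V-\tfrac12\theta^2\kappa\big)\E_\theta[1]+O\big(|\theta|^3(1+|\theta|V^{1/2})\Lambda\big).
\]
Replace $\theta$ by $\theta V^{-1/2}$ and divide by $V^{1/2}$. Since $\Lambda V^{-2}=\delta\eps_R$, this is the assertion. \hfill$\square$

\subsection{Proof of the auxiliary lemmas}\label{aux}

\begin{proof}[Proof of Lemma \ref{domination}]
We cut the product \eqref{psi} at its largest frequency. The two variables next to the cut will produce $S_2$, and the two remaining pieces will be controlled by Hypothesis \ref{h2}.

\medskip\textbf{Step 1.} Let $0=s_0<s_1<\dots<s_n\le t$ and $\eta_j=\xi_j+\dots+\xi_n$. On the support of $\hchi_R$, the total frequency $\zeta=\eta_1$ satisfies $|\zeta|\le1$. Choose $k\in\{1,\dots,n-1\}$ such that $|\eta_{k+1}|=\max_{j\ge2}|\eta_j|$. Then $|\xi_{k+1}|\le2|\eta_{k+1}|$ and $|\xi_k|\le2|\eta_{k+1}|+1$. So the factor with index $k+1$ in \eqref{psi} is at most
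\begin{equation}\label{mid}
e^{t}\exp\Big(-\tfrac1{24}|s_{k+1}-s_k|\,\big(|\xi_k|^2+|\xi_{k+1}|^2\big)\Big).
\end{equation}
The product of the factors with index $j>k+1$ is
\begin{equation}\label{right}
\psi_{n-k-1}\big((s_j-s_{k+1})_{j>k+1},(\xi_j)_{j>k+1}\big).
\end{equation}

In the factors with index $j\le k$, write $\eta_j=\zeta-(\xi_1+\dots+\xi_{j-1})$. Their product is then $\ell_\zeta^{s_k}((s_j,\xi_j)_{j<k})$, where
\[
\ell_z^s\big((s_j,\xi_j)_{j\le l}\big)=\1_{[0,s]^l}(s_1,\dots,s_l)\,\bE\exp\Big(iz\cdot Y_s-i\sum_{j\le l}\xi_j\cdot(Y_s-Y_{s_j})\Big)\ge0 .
\]
The function $z\mapsto e^{s|z|^2/2}\ell^s_z$ is the exponential of an affine function. Its maximum on $[-1,1]^d$ is thus attained at a vertex, and
\begin{equation}\label{left}
\ell_\zeta^{s_k}\le e^{td/2}\sum_{z\in\{-1,1\}^d}\ell_z^{s_k} .
\end{equation}
The right-hand side no longer depends on $\xi_k,\dots,\xi_n$.

\medskip\textbf{Step 2.} We bound the norm of $\ell^s_z$, with $l$ pairs of variables. For $s\le t$, let
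\[
K_s=\int_0^s\!\!\int_0^s\gamma_0(r-r')\gamma_1(Y_r-Y'_{r'})\,dr\,dr'.
\]
By monotonicity, $0\le\bE K_s^j\le a_j$ for all $j$. Hence $\bE e^{\lambda|K_s|}\le2\sum_j\lambda^ja_j/j!$, which is finite by Hypothesis \ref{h2}. Reversing time on $[0,s]$ gives
\begin{equation}\label{leftnorm}
\langle\ell_z^s,\ell_z^s\rangle_1=\bE\big[e^{iz\cdot(Y_s-Y'_s)}K_s^l\big]\le\bE|K_s|^l\le C_\lambda\lambda^{-l}\,l! .
\end{equation}
Likewise $a_l\le C_\lambda\lambda^{-l}\,l!$ for all $l$.

\medskip\textbf{Step 3.} Let $\Psi$ be the product of \eqref{mid}, \eqref{right} and one term $\ell_z^{s_k}$ of \eqref{left}, with $s_k,s_{k+1}\in[0,t]$. Put $l=k-1$. In $\langle\Psi,\Psi\rangle_{\hchi_R}$, integrate first in $\xi_k$ and $\xi_{k+1}$. Let $y$ be the sum of the other frequencies, and let $c=\frac1{24}(|s_{k+1}-s_k|+|r_{k+1}-r_k|)$. Up to a constant, this integral is
\[
\iint\hchi_R(\xi+\xi'+y)\,e^{-c(|\xi|^2+|\xi'|^2)}\mu(d\xi)\mu(d\xi')
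=\int\chi_R(x)\,e^{-iy\cdot x}\Big(\int e^{-i\xi\cdot x-c|\xi|^2}\mu(d\xi)\Big)^2dx .
\]
The inner integral on the right is real, so this expression is largest at $y=0$. All the other factors are nonnegative, and we may replace $y$ by $0$.

The integrals over the variables with $j<k$ and with $j>k+1$ now separate. By Cauchy--Schwarz and \eqref{leftnorm}, the first is at most $C_\lambda\lambda^{-l}l!$. By Cauchy--Schwarz and invariance under time translation, the second is at most $a_{n-2-l}$. What remains is bounded by a constant times
\[
\iint\hchi_R(\xi+\xi')\,w_2\big(\tfrac1{24}(1+|\xi|^2)\big)\,\mu(d\xi)\mu(d\xi')\lesssim S_2,
\]
where we used \eqref{window}, the symmetry of $\mu$ and Lemma \ref{weights}(i). Hence
\[
\langle\Psi,\Psi\rangle_{\hchi_R}\le C_\lambda\lambda^{-n}\,l!\,(n-2-l)!\,S_2\le C_\lambda\lambda^{-n}n!\,S_2 .
\]

\textbf{Step 4.} Now drop the assumption that the times are ordered. By Step 1, on the support of $\hchi_R(\sum_j\xi_j)$ and for almost every $\bs$, the function $\psi_n$ is at most $e^{td/2}$ times a sum of relabeled functions $\Psi$. There is one term for each choice of the two middle indices, of the set of indices that precede them, and of the vertex $z$. So there are at most $2^dn^22^n$ terms. The triangle inequality gives $v_n\le C_\lambda n^44^n\lambda^{-n}n!\,S_2$. Since $\lambda$ is arbitrary, the lemma follows.
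\end{proof}

\begin{proof}[Proof of Lemma \ref{JN}]
We use the stopping time argument behind the John--Nirenberg inequality. Let $|\cdot|_*$ be the $L^n$ norm in the variables $(y,Y')$, where $y$ has density $\chi_R$. Consider the process with values in this $L^n$ space given by
\[
A_s(y,Y')=\int_0^sdr\int_0^tdr'\,\gamma_0(r-r')\,\gamma_1(Y_r-y-Y'_{r'}),\qquad 0\le s\le t .
\]
It is continuous and adapted to the filtration $(\mathcal F_s)$ of $Y$. Since $n$ is even, \eqref{window} gives
\[
\int K((x,Y),\omega')^n\,m(d\omega')\le C\,|A_t|_*^n\qquad\text{for all }x\in B_R,
\]
with $C$ independent of $n$.

Let $T\le t$ be a stopping time. By the strong Markov property, the conditional expectation $\bE[\,|A_t-A_T|_*^n\mid\mathcal F_T]$ equals
\[
\int\mu^{\otimes n}(d\bxi)\,e^{iY_T\cdot\sum_j\xi_j}\,\hchi_R\Big(\sum_j\xi_j\Big)\int_{[T,t]^n}d\br\int d\br'\prod_j\gamma_0(r_j-r'_j)\,\psi_n(\br-T,\bxi)\,\psi_n(\br',\bxi),
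\]
where $\br-T=(r_j-T)_j$. Bound the exponential by $1$, and then use Cauchy--Schwarz and invariance under time translation. This shows that the conditional expectation is at most $v_n$.

Put $a=v_n^{1/n}$. For stopping times $T\le T'\le t$, the triangle inequality through $A_t$ gives $\bE[\,|A_{T'}-A_T|_*^n\mid\mathcal F_T]\le(2a)^n$. Define $T_0=0$ and
\[
T_{j+1}=t\wedge\inf\{s\ge T_j:|A_s-A_{T_j}|_*\ge2ea\}.
\]
By Markov's inequality and induction, the event $\{T_j<t\}$ has probability at most $e^{-jn}$. By continuity, $|A_t|_*\le2ea\,\mathcal N$, where $\mathcal N=\min\{j:T_j=t\}$. The variable $\mathcal N-1$ is stochastically dominated by an exponential variable of mean $1/n$, whose $L^{pn}$ norm is at most $p$. Therefore
\[
\big(\bE|A_t|_*^{pn}\big)^{1/(pn)}\le2e(1+p)\,a .
\]
Raising this to the power $n$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF03} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

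\bibitem{BY22} R.~M. Balan and W. Yuan, Central limit theorems for heat equation with time-independent noise: the regular and rough cases, arXiv:2205.13105.

\bibitem{BBNP12} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 473--500.

\bibitem{CKNP23} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023), 122--176.

\bibitem{Chen19} X. Chen, Parabolic Anderson model with rough or critical Gaussian noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 941--976.

\bibitem{Ehr83} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983), 281--301.

\bibitem{GR96} L. Goldstein and Y. Rinott, Multivariate normal approximations by Stein's method and size bias couplings, \emph{J. Appl. Probab.} 33 (1996), 1--17.

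\bibitem{HHNT15} Y. Hu, J. Huang, D. Nualart and S. Tindel, Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency, \emph{Electron. J. Probab.} 20 (2015), no.~55.

\bibitem{HNV20} J. Huang, D. Nualart and L. Viitasaari, A central limit theorem for the stochastic heat equation, \emph{Stochastic Process. Appl.} 130 (2020), 7170--7184.

\bibitem{HNVZ20} J. Huang, D. Nualart, L. Viitasaari and G. Zheng, Gaussian fluctuations for the stochastic heat equation with colored noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 402--421.

\bibitem{MN24} L. Maini and I. Nourdin, Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields, \emph{Ann. Probab.} 52 (2024), 737--763.

\bibitem{NV16} L. Neufcourt and F. Viens, A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016), 239--264.

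\bibitem{NP12} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{NP15} I. Nourdin and G. Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.

\bibitem{NSZ21} D. Nualart, X. Song and G. Zheng, Spatial averages for the parabolic Anderson model driven by rough noise, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021), 907--943.

\bibitem{NXZ22} D. Nualart, P. Xia and G. Zheng, Quantitative central limit theorems for the parabolic Anderson model driven by colored noises, \emph{Electron. J. Probab.} 27 (2022); arXiv:2109.03875.

\bibitem{NZ20} D. Nualart and G. Zheng, Averaging Gaussian functionals, \emph{Electron. J. Probab.} 25 (2020), no.~48.

\bibitem{PV18} G. Paouris and P. Valettas, A Gaussian small deviation inequality for convex functions, \emph{Ann. Probab.} 46 (2018), 1441--1454.

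\bibitem{Ros81} M. Rosenblatt, Limit theorems for Fourier transforms of functionals of Gaussian sequences, \emph{Z. Wahrsch. Verw. Gebiete} 55 (1981), 123--132.

\bibitem{Val19} P. Valettas, On the tightness of Gaussian concentration for convex functions, \emph{J. Anal. Math.} 139 (2019), 341--367.

\bibitem{vZ64} W.~R. van Zwet, \emph{Convex Transformations of Random Variables}, Mathematisch Centrum, Amsterdam, 1964.

\bibitem{WY26} M. Wang and W. Yuan, Central limit theorems for stochastic heat equation driven by Gaussian noise with heat-kernel covariance, arXiv:2610.04941.

\end{thebibliography}

\end{document}
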